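# On the crossover exponent of directed interacting animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy of interacting directed animals close to their collapse transition. Its singular part is the exponential decay rate $\zeta$ of the cluster size distribution in subcritical directed percolation. Knežević and Vannimenus argued from a scaling form that the crossover exponent $\phi$ equals the Fisher exponent $\sigma$. We prove lower bounds on the size distribution, in terms of $\zeta$ itself, for every size, bond probability and dimension. Without any scaling hypothesis, they determine the singular free energy up to constant factors from the size at which the distribution is cut off. They also give
$$\Gamma_k/k\le 1/\phi\le(\Gamma_k+1)/k ,$$
where $\Gamma_k$ is the exponent of the $k$th moment of the cluster size. The upper bound extends Hutchcroft's inequality from $k=1$ to all $k$, and is attained in mean-field theory. It follows that $\phi$ exists as soon as the $\Gamma_k$ do, and that $\phi=\sigma$ whenever the moments obey gap scaling.

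## 1. Introduction

Directed percolation (DP) is the basic model of a transition into an absorbing state. It also enters polymer physics, because its finite clusters are directed lattice animals weighted by their internal contacts. Dhar [1] used this to identify the collapse of interacting directed animals with the DP threshold. The correspondence was developed further in [2], and a field theory of the collapse was given in [3].

Knežević and Vannimenus [4] studied the transition by transfer matrices and found $\phi=0.395\pm0.008$. They then compared the exponential decay of the cluster size distribution with Fisher's scaling form, and concluded that $\phi=\sigma$. This comparison exchanges two limits. The free energy describes clusters whose size tends to infinity at fixed temperature, while the scaling form describes sizes of the order of a cutoff. Extremely rare clusters could control the first without appearing in the second.

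Rigorous work on this question has mostly concerned undirected percolation. Let $\chi$ be the mean cluster size and $\gamma$ its exponent. The tree-graph bound of Aizenman and Newman [5] gives $\zeta\ge c\chi^{-2}$, hence $1/\phi\le2\gamma$. Hutchcroft [6] improved this to $1/\phi\le\gamma+1$, and Vanneuville [7] recovered the underlying estimate by stochastic comparison. These bounds are sharp in the mean-field regime [8], but not in low dimensions. For the directed square lattice $\gamma+1\simeq3.28$, whereas $1/\sigma\simeq2.55$ [9]. The loss occurs because the arguments of [6, 7] use the *average* of the size tail over $1,\dots,n$, which cannot fall below order $\chi/n$ for large $n$. In another direction, the lower bound of [10] on animal numbers loses a factor $n^{-C\log n}$, which is too small to be detected by any moment.

In this work we replace the average by the value of the tail at a single size. A criterion of that type for the *radius* of the cluster is due to Vanneuville (see section 5 of [7]). For the volume there is an additional difficulty, since a large cluster can be assembled from many small ones. We overcome it with a weight that ignores all small trees.

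Section 2 introduces the model and explains why scaling alone cannot give $\phi=\sigma$. Section 3 proves the finite-size bounds, on an arbitrary transitive graph. Section 4 applies them to the crossover region.

## 2. The interacting animal model

### 2.1. Directed animals and percolation clusters

A directed animal on the square lattice is a finite set of sites that can all be reached from the origin, within the set, by steps in the two positive directions. Give a weight $w$ to each pair of neighbouring sites, and let $Z_N(w)$ be the total weight of the animals with $N$ sites. The critical fugacity $x_c(w)$ is the radius of convergence of $\sum_NZ_N(w)x^N$. The free energy per site is proportional to $\log x_c$.

Now open each directed bond independently with probability $p=1-q$, and let $\mathcal C$ be the set of sites reached from the origin. For $w>2$ and $p=(w-2)/(w-1)$, Dhar's relation [1, 4] reads
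$$Z_N(w)\,x_D^N=\frac{p}{1+q}\,\mathbb P_p(|\mathcal C|=N),\qquad x_D=\frac{w-2}{w(w-1)^2}.\tag{1}$$
The percolation threshold $p_c$ corresponds to $w_\theta=(2-p_c)/(1-p_c)$. Near it, $\varepsilon=p_c-p$ is comparable to $w_\theta-w$.

There is a similar relation on the directed hypercubic lattice of dimension $d\ge2$, where each site has $d$ outgoing bonds. A bond animal with $N$ sites and $b$ bonds occurs as the open cluster with probability $q^{dN}(p/q)^b$. For animals with weight $p/q$ per bond, the role of $x_D$ is thus played by $q^d$. Everything below applies to these models too.

### 2.2. Critical line and decay rate

Put
$$F_p(n)=\mathbb P_p(|\mathcal C|\ge n),\qquad \zeta(p)=\sup\{h\ge0:\ \mathbb E_p\,e^{h|\mathcal C|}<\infty\},$$
with $\zeta=0$ if no positive $h$ is admissible. For $p<p_c$ the cluster is almost surely finite, so (1) gives
$$x_c=x_D\,e^{\zeta(p)}.\tag{2}$$
The crossover exponent is defined by $x_c-x_D=\varepsilon^{1/\phi+o(1)}$ as $\varepsilon\downarrow0$.

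An upper bound on $F_p$ follows from the usual concatenation argument. Call the sum of the coordinates of a site its level. If $|\mathcal C|\ge n$, consider the first level by which $\mathcal C$ has acquired $n$ sites, and choose a site of $\mathcal C$ on that level. Its own cluster is independent of the bonds leaving lower levels, and its other sites lie on higher levels. Hence $F_p(n+m-1)\ge F_p(n)F_p(m)$. By Fekete's lemma,
$$\zeta(p)=\lim_{n\to\infty}-\frac1n\log F_p(n),\qquad F_p(n)\le e^{-\zeta(p)(n-1)}.\tag{3}$$

### 2.3. The scaling argument

Fisher's form [11] is $\mathbb P_p(|\mathcal C|=N)\simeq N^{1-\tau}\Psi(N^\sigma\varepsilon)$. For the moments it predicts
$$\chi_k(p):=\mathbb E_p|\mathcal C|^k=\varepsilon^{-\Gamma_k+o(1)},\qquad \Gamma_k=\gamma+\frac{k-1}{\sigma},\tag{4}$$
with $\gamma=(3-\tau)/\sigma$. We refer to (4), for all $k\ge1$, as gap scaling.

Neither statement determines $\zeta$. Consider a tail proportional to
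$$n^{2-\tau}\Big[\exp(-\varepsilon^{1/\sigma}n)+e^{-1/\varepsilon}\exp(-\varepsilon^{2/\sigma}n)\Big].$$
The second term changes neither the scaling function nor any $\Gamma_k$, yet it makes $\phi=\sigma/2$. One therefore needs a property of percolation that forbids a slowly decaying component of very small amplitude.

## 3. Finite-size bounds on the cluster size distribution

In this section the lattice is any vertex-transitive directed graph with $d$ outgoing bonds per site. Ordinary bond percolation is included: replacing each edge by two independent opposite bonds does not change the law of $\mathcal C$.

**Theorem 1.** *For all $n\ge1$ and $0<p<p'<1$,*
$$F_{p'}(n)\ \ge\ 2^{-d-3}\,(p'-p)\,e^{-(d+4)\zeta(p)n},\tag{5}$$
$$F_p(n)\ \ge\ c_0\,n^{-1/2}\,e^{-\kappa\zeta(p)n},\tag{6}$$
*where $\kappa=5+3d/2$ and $c_0>0$ depends only on $d$.*

When $\zeta=0$, these are forms of the mean-field bounds $\beta\le1$ and $\delta\ge2$ (see [12, 13]). What matters here is that they persist below the threshold, up to the true decay scale $1/\zeta$.

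For the proof, fix $p$, $n$, a number $\lambda>0$, an integer $M\ge n$, and $h\in[0,\lambda/n]$. Unless indicated otherwise, probabilities refer to $p$. Write $a\wedge b=\min(a,b)$ and set
$$\eta=\tfrac12e^{-2\lambda},\qquad g=\mathbb E\big[e^{h(|\mathcal C|\wedge M)}-1;\ |\mathcal C|\ge n\big].$$
The quantity $g$ is continuous in $h$ and vanishes at $h=0$. Moreover
$$\mathbb E\,e^{h(|\mathcal C|\wedge M)}\le e^\lambda+g.\tag{7}$$
We shall show that if the tail at $n$ is small, then $g$ stays below $1$ up to $h=\lambda/n$, uniformly in $M$.

### 3.1. Disjoint occurrence

We identify a configuration $\omega$ with its set of open bonds. The following functional form of the van den Berg–Kesten inequality [14] is known [15]. We recall the standard proof.

**Lemma 1.** *Let $f_1,f_2$ be non-negative increasing functions of finitely many bonds. Then*
$$\mathbb E\max f_1(\omega_1)f_2(\omega_2)\le\mathbb Ef_1\ \mathbb Ef_2,$$
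*where the maximum is over disjoint subsets $\omega_1,\omega_2$ of $\omega$.*

*Proof.* Replace the bonds one at a time by two independent copies, one reserved for each function. When all bonds have been replaced, the expectation is $\mathbb Ef_1\,\mathbb Ef_2$.

For one replacement, fix the other bonds. Let $a_{ij}$ be the maximum when $f_1$ sees the chosen bond in state $i$ and $f_2$ sees it in state $j$. Put $a=\max(a_{10},a_{01})$. The mean changes from $qa_{00}+pa$ to $q^2a_{00}+pq(a_{10}+a_{01})+p^2a_{11}$. This is not a decrease, because $a_{10}+a_{01}\ge a_{00}+a$ and $a_{11}\ge a$. ∎

The maximum is again an increasing function, so the lemma extends to any number of factors.

### 3.2. Large and small trees

A *state* is a pair $S=(R,A)$ of disjoint finite sets, the removed and the active sites. A *forest* of $S$ is a family of site-disjoint open trees that avoid $R$, each directed away from a root in $A$. A tree is *large* if it has at least $n$ sites. Define:

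- $V(S)$, the number of sites reached from $A$ by open paths avoiding $R$, including those of $A$;
- $B(S)$, the supremum of the number of sites in a forest of $S$ made only of large trees, equal to $0$ if there is no large tree.

Both are increasing in $\omega$ and in $A$, decreasing in $R$, and independent of the bonds leaving $R$. Since $M\ge n$, their truncations at $M$ depend on finitely many bonds. Put
$$W(S)=\mathbb E\,e^{h(B(S)\wedge M)},\qquad \psi(S)=\mathbb P(V(S)\ge n).$$
By transitivity, $W(\emptyset,\{y\})=1+g$ for every site $y$.

A forest of $(R,A\cup\{y\})$ consists of a forest of $(R,A)$ and at most one further tree, rooted at $y$. The two parts use disjoint bonds, so Lemma 1 gives
$$W(R,A)\le W(R,A\cup\{y\})\le(1+g)\,W(R,A).\tag{8}$$
Small clusters do not contribute to $g$. This is the reason for using $B$ in place of $V$.

The next lemma accounts for the small trees. Grouping them into disjoint witnesses is the idea behind the Hoffmann-Jørgensen inequality [16] and Hutchcroft's universal tightness theorem [17].

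**Lemma 2.** *Suppose that $g\le1$ and $\psi(R,A)\le\eta$. If $S'$ is obtained from $(R,A)$ by adding at most $d$ active sites, then*
$$\mathbb E\,e^{h(V(S')\wedge M)}\le(2e^\lambda)^{d+1}\,W(S').$$

*Proof.* Consider first $S=(R,A)$. Since $\psi(S)<1$, we have $|A|<n$. Starting from $A$ and adding sites one at a time, build a forest of $S$ with exactly $V(S)\wedge M$ sites. Let $\omega_1$ be the bonds of its large trees and $\omega_2$ its other bonds.

Collect the small trees into successive groups, closing a group as soon as it has at least $n$ sites. A closed group has fewer than $2n$ sites, and fewer than $n$ sites are left over. The bonds of each closed group suffice for the event $V(S)\ge n$. Let $J(\omega)$ be the largest number of disjoint subsets of $\omega$ that each suffice for this event. Then
$$V(S)\wedge M\ \le\ \big(B(S)(\omega_1)\wedge M\big)+2nJ(\omega_2)+n .$$
Lemma 1 gives $\mathbb P(J\ge j)\le\eta^j$, so $\mathbb E\,e^{2\lambda J}\le\sum_{j\ge0}2^{-j}=2$. Since $hn\le\lambda$, another application of Lemma 1 yields
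$$\mathbb E\,e^{h(V(S)\wedge M)}\le2e^\lambda\,W(S).$$

A forest of $S'$ splits into a forest of $S$ and at most $d$ trees rooted at the added sites. By Lemma 1 and (7), each added site costs a factor of at most $e^\lambda+g\le2e^\lambda$. Finally, $W(S)\le W(S')$. ∎

### 3.3. Exploration of the cluster

Start from $S_0=(\emptyset,\{0\})$. Given $S_k=(R_k,A_k)$ with $A_k\ne\emptyset$, choose $u\in A_k$ by a fixed rule and reveal its $d$ outgoing bonds. Move $u$ to the removed set. Then activate the endpoints of the open revealed bonds, except those already removed. This defines $S_{k+1}$.

Let $\mathcal F_k$ be the information revealed after $k$ steps. The bonds leaving sites outside $R_k$ are still independent and unbiased, and
$$|\mathcal C|=k+V(S_k).\tag{9}$$

In every configuration $B(S_{k+1})\le B(S_k)$. Indeed, a forest of $S_{k+1}$ does not contain $u$. If some of its trees are rooted at newly activated sites, join them through $u$ into a single tree. The result is a forest of $S_k$ with at least as many sites, and large trees remain large. Hence $W_k=W(S_k)$ satisfies
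$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le W_k,\qquad W_0=1+g.\tag{10}$$
By (8), opening any one of the $d$ bonds revealed at step $k+1$ multiplies $W_{k+1}$ by a factor between $1$ and $1+g$.

Let $T$ be the first $k$ for which $k=n$, or $A_k=\emptyset$, or $\psi(S_k)>\eta$. Define
$$\mathcal E=\{T=n\}\cup\{\psi(S_T)>\eta\}.$$
Outside $\mathcal E$ we have $|\mathcal C|=T<n$. On $\mathcal E$, equation (9) gives $\mathbb P(|\mathcal C|\ge n\mid\mathcal F_T)\ge\eta$. Thus
$$\{|\mathcal C|\ge n\}\subset\mathcal E,\qquad \mathbb P(\mathcal E)\le F_p(n)/\eta.\tag{11}$$

Suppose now that $F_p(n)\le\eta$, so that $T\ge1$, and that $g\le1$. Let $u$ be the last site removed. The state $(R_T,A_{T-1}\setminus\{u\})$ has $\psi\le\psi(S_{T-1})\le\eta$, and $S_T$ is obtained from it by adding at most $d$ active sites. So Lemma 2 applies to $S_T$. Together with (9), (11) and $hT\le\lambda$, it gives
$$g\le\mathbb E\big[e^{h(|\mathcal C|\wedge M)};\mathcal E\big]\le K\,\mathbb E[W_T;\mathcal E],\qquad K=2^{d+1}e^{(d+2)\lambda}.\tag{12}$$
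The two parts of Theorem 1 come from two estimates of the right-hand side.

### 3.4. Comparison with a larger bond probability

The first estimate uses a bond-by-bond comparison of the kind employed in [7]. Suppose that $g\le p'-p$. Then
$$(1+g)\frac{p}{1-p}\le\frac{p'}{1-p'}.$$

Let $f>0$ be a function of finitely many bonds that is multiplied by at most $1+g$ when one bond is opened. Let $\pi\ge0$ be an increasing function of the same bonds. Then
$$\mathbb E_p[f\pi]\le\mathbb E_p[f]\ \mathbb E_{p'}[\pi].\tag{13}$$
For one bond this holds because, under the measure proportional to $f\,\mathbb P_p$, the odds of being open are at most $p'/(1-p')$. The general case follows by induction, since averaging over one bond preserves the hypotheses on $f$ and $\pi$.

Let $\pi_k$ be the probability, at parameter $p'$, that $V\ge n-k$ for the given state $S_k$. Then $\pi_{k+1}$ is increasing in the $d$ bonds revealed at step $k+1$, and its $p'$-average over these bonds is $\pi_k$. By (10) and (13), the product $W_k\pi_k$, stopped at $T$, is a supermartingale under $\mathbb P_p$. On $\mathcal E$ we have $\pi_T\ge\eta$, because $p'>p$. Therefore
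$$\eta\,\mathbb E[W_T;\mathcal E]\le W_0\pi_0=(1+g)F_{p'}(n)\le2F_{p'}(n).$$
Inserting this in (12) gives
$$g\le2^{d+3}e^{(d+4)\lambda}F_{p'}(n),\tag{14}$$
provided $g\le p'-p$ and $F_p(n)\le\eta$.

Now assume that
$$F_{p'}(n)<2^{-d-3}e^{-(d+4)\lambda}(p'-p).\tag{15}$$
Then $F_p(n)\le\eta$, and (14) shows that $g$ cannot equal $p'-p$ for any $h\in[0,\lambda/n]$. Since $g$ is continuous and starts from zero, $g<1$ at $h=\lambda/n$. Letting $M\to\infty$ in (7), we obtain $\zeta(p)\ge\lambda/n$.

Thus (15) fails for every $\lambda>n\zeta(p)$. Letting $\lambda$ decrease to $n\zeta(p)$ proves (5).

### 3.5. Bound at fixed bond probability

For the second estimate suppose that $g\le n^{-1/2}$, and put $Y_k=W_k-1\ge0$. For $k<T$ let
$$\xi=W_{k+1}-\mathbb E[W_{k+1}\mid\mathcal F_k].$$
Given $\mathcal F_k$, the values of $W_{k+1}$ lie in an interval $[a,(1+g)^da]$, and $a\le W_k$ by (10). Hence
$$|\xi|\le b:=2^dg(1+Y_k),\qquad 0\le Y_{k+1}\le Y_k+\xi .$$
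Use $(1+Y)^2\le2(1+Y^2)$, $(1+Y)^3\le4(1+Y^3)$ and $g\le1$. With $c_1=7\cdot8^d$, this gives
$$\mathbb E[Y_{k+1}^3\mid\mathcal F_k]\le Y_k^3+3Y_kb^2+b^3\le Y_k^3+c_1g^2\,(Y_k^3+Y_k+g).$$

By (10), $\mathbb E\,Y_{k\wedge T}\le g$. The numbers $e_k=\mathbb E\,Y_{k\wedge T}^3$ therefore obey
$$e_0=g^3,\qquad e_{k+1}\le(1+c_1g^2)e_k+2c_1g^3 .$$
Since $T\le n$ and $ng^2\le1$, we find
$$\mathbb E\,Y_T^3\le c_2^3\,ng^3,\qquad c_2^3=e^{c_1}(1+2c_1).$$

Put $t=\sqrt n\,F_p(n)/\eta$ and suppose that $t\le1$, so that $F_p(n)\le\eta$. Hölder's inequality and (11) give
$$\mathbb E[W_T;\mathcal E]\le\mathbb P(\mathcal E)+c_2\,g\,n^{1/3}\,\mathbb P(\mathcal E)^{2/3}\le n^{-1/2}(1+c_2)\,t^{2/3}.$$
By (12), the assumption $\sqrt n\,g\le1$ thus implies $\sqrt n\,g\le K(1+c_2)t^{2/3}$.

If $t<[K(1+c_2)]^{-3/2}$, it follows that $g$ can never equal $n^{-1/2}$. As before, we conclude that $\zeta(p)\ge\lambda/n$. This condition on $t$ is
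$$F_p(n)<c_0\,n^{-1/2}e^{-\kappa\lambda},\qquad c_0=\tfrac12\big[2^{d+1}(1+c_2)\big]^{-3/2},$$
with $\kappa=2+\frac32(d+2)$. Letting $\lambda$ decrease to $n\zeta(p)$ proves (6) and completes the proof of Theorem 1. ∎

## 4. Crossover region close to the collapse transition

### 4.1. Critical line and cutoff size

We return to the directed hypercubic lattices. Equations (3) and (6) bound the size distribution on both sides, uniformly in $p$ and $n$:
$$c_0\,n^{-1/2}e^{-\kappa\zeta n}\ \le\ F_p(n)\ \le\ e^{-\zeta(n-1)}.\tag{16}$$
For the square lattice $\kappa=8$. The lower bound excludes the kind of tail written in section 2.3.

We first recover the known location of the transition [12, 18]. If $p<p'<p_c$, then $F_{p'}(n)\to0$, so $\zeta(p)>0$ by (5).

Conversely, suppose that $\zeta(p)>0$. Then $F_p(n)<c_0n^{-1/2}$ for some $n$. This inequality persists for slightly larger $p$, since $F_p(n)$ is a polynomial in $p$, and by (6) so does the positivity of $\zeta$. As $\zeta=0$ above $p_c$, we must have $\zeta(p_c)=0$.

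Finally, (3) gives $\zeta(p)\le-(n-1)^{-1}\log F_p(n)$. Letting $p\uparrow p_c$ and then $n\to\infty$ shows that $\zeta(p)\to0$. By (2),
$$x_c-x_D\sim x_D\,\zeta(p)\qquad(p\uparrow p_c).\tag{17}$$

Fix an integer $n_0>c_0^{-2}$ and define the cutoff size
$$N^*(p)=\min\{n\ge n_0:\ F_p(n)<1/n\}.$$
At $p_c$, inequality (6) gives $F_{p_c}(n)>1/n$ for all $n\ge n_0$. So $N^*$ marks a departure from the critical distribution, and $N^*(p)\to\infty$ as $p\uparrow p_c$. It is determined by clusters of at most $N^*$ sites.

**Theorem 2.** *As $p\uparrow p_c$,*
$$\Big(\frac1{2\kappa}+o(1)\Big)\frac{\log N^*}{N^*}\ \le\ \frac{x_c-x_D}{x_D}\ \le\ \big(1+o(1)\big)\frac{\log N^*}{N^*}.\tag{18}$$

*Proof.* The lower bound in (16), at $n=N^*$, gives $\kappa\zeta N^*>\frac12\log N^*+\log c_0$. The upper bound, at $n=N^*-1$, gives $\zeta\,(N^*-2)\le\log(N^*-1)$. Now use (17). ∎

No hypothesis on exponents enters (18). In particular, if the Fisher exponent is defined through the cutoff, by $N^*=\varepsilon^{-1/\sigma+o(1)}$, then $\phi$ exists if and only if $\sigma$ does, and the two are equal.

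### 4.2. Relation with the percolation exponents

In series work $\sigma$ is obtained from exponents of the moments, so we also express $\zeta$ through the $\chi_k$.

**Theorem 3.** *For every $k\ge1$ there are positive constants $c_k,C_k$, depending only on $k$ and $d$, such that for all sufficiently small $\varepsilon=p_c-p>0$,*
$$c_k\left(\frac{\varepsilon}{\chi_k(p_c-\varepsilon/2)}\right)^{1/k}\le\ \zeta(p)\ \le\ \frac{C_k}{\chi_k(p)^{1/k}},\tag{19}$$
$$\zeta(p)\ \ge\ c_k\,\chi_k(p)^{-2/(2k-1)}.\tag{20}$$

*Proof.* We may assume that $\zeta=\zeta(p)\le1$. By (3),
$$\chi_k(p)\le k\sum_{n\ge1}n^{k-1}e^{-\zeta(n-1)}\le\mathrm{const}\cdot\zeta^{-k},$$
which is the upper bound.

For the lower bounds take $n=\lceil1/\zeta\rceil$, so that $1\le n\zeta\le2$. Inequality (5), with $p'=p_c-\varepsilon/2$, gives
$$\chi_k(p')\ge n^kF_{p'}(n)\ge\mathrm{const}\cdot\varepsilon\,\zeta^{-k}.$$
Inequality (6) gives $\chi_k(p)\ge n^kF_p(n)\ge\mathrm{const}\cdot\zeta^{-(k-1/2)}$. ∎

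For $k=1$, (20) is the tree-graph bound of [5], and the lower bound in (19) corresponds to the result of [6]. Only the larger values of $k$ allow the upper and lower bounds to meet.

To see this, let $a^\pm$ be the upper and lower limits of $\log\zeta/\log\varepsilon$ as $\varepsilon\downarrow0$. Let $\Gamma_k^\pm$ be those of $\log\chi_k/\log(1/\varepsilon)$. Taking logarithms in (19) gives, without any hypothesis,
$$\frac{\Gamma_k^\pm}{k}\le a^\pm\le\frac{\Gamma_k^\pm+1}{k},\qquad\text{hence}\qquad a^\pm=\lim_{k\to\infty}\frac{\Gamma_k^\pm}{k}.\tag{21}$$

**Corollary.** *Suppose that the exponents $\Gamma_k$ exist and are finite. Put $\Delta_k=\Gamma_k-\Gamma_{k-1}$, with $\Gamma_0=0$. Then $\phi$ exists, the sequence $\Delta_k$ increases weakly to $1/\phi$, and*
$$\sum_{k\ge1}\Big(\frac1\phi-\Delta_k\Big)\le1 .\tag{22}$$
*In particular $0\le1/\phi-\Delta_k\le1/k$. Under gap scaling (4),*
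$$\phi=\sigma .$$

*Proof.* By (21), $a^+=a^-$, so $\phi$ exists by (17). The Cauchy–Schwarz inequality gives $\chi_k^2\le\chi_{k-1}\chi_{k+1}$, so $\Delta_k$ is non-decreasing. Its running average $\Gamma_k/k$ tends to $1/\phi$, and therefore so does $\Delta_k$.

The $k$th partial sum in (22) is $k/\phi-\Gamma_k$, which is at most $1$ by (21). Its terms are non-negative and non-increasing, so the last one is at most $1/k$. Under (4) we have $\Delta_k=1/\sigma$ for every $k\ge2$. ∎

The constant in (22) is optimal. In mean-field theory $\Gamma_k=2k-1$ and $1/\phi=2$, so the sum equals $1$, and the upper bound in (21) is an equality for every $k$.

Information on finitely many moments is already useful. Suppose that (4) holds only for the first $k\ge2$ moments. Log-convexity gives $\chi_j\ge\chi_1(\chi_2/\chi_1)^{j-1}$ for all $j$, so (21) yields
$$\frac1\sigma\ \le\ a^-\le a^+\ \le\ \frac1\sigma+\frac{1+\gamma-1/\sigma}{k}.\tag{23}$$
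As an illustration, take Jensen's estimates [9] for the square lattice, $\gamma\simeq2.2777$ and $1/\sigma=\beta+\gamma\simeq2.5542$. The last term in (23) is then about $0.72/k$. The bound based on the first moment alone leaves the whole gap $0.72$.

## 5. Conclusion

Arbitrarily large animals, which fix the free energy, cannot be governed by a scale much beyond the cutoff of the percolation cluster distribution. This determines the singular free energy up to constants in every dimension, and supplies the step missing from the scaling derivation of $\phi=\sigma$.

Theorems 1–3 and equation (21) are unconditional. We have not proved that the critical exponents exist, that $\Delta_k$ is independent of $k\ge2$, or that $1/\sigma=\beta+\gamma$. These are questions about percolation alone, and the corollary shows that the collapse transition requires no assumption beyond them.

The method is not restricted to directed models. For ordinary bond percolation on $\mathbb Z^d$ one has $\mathbb P_p(|\mathcal C|=n)\le Cne^{-\zeta n}$, with $C$ bounded near $p_c$ (theorem 6.78 of [13]). This gives $\Gamma_k^\pm\le(k+2)a^\pm$. Combined with Theorem 1, it shows that $a^\pm=\lim_k\Gamma_k^\pm/k$ in that model as well.

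## References

[1] D. Dhar, *J. Phys. A* **20** (1987) L847.

[2] E. J. Janse van Rensburg and A. Rechnitzer, *J. Stat. Phys.* **105** (2001) 49.

[3] H.-K. Janssen, F. Wevelsiep and O. Stenull, Renormalized field theory of collapsing directed randomly branched polymers, arXiv:0907.3430.

[4] M. Knežević and J. Vannimenus, On directed interacting animals and directed percolation, arXiv:cond-mat/0203367.

[5] M. Aizenman and C. M. Newman, *J. Stat. Phys.* **36** (1984) 107.

[6] T. Hutchcroft, New critical exponent inequalities for percolation and the random cluster model, arXiv:1901.10363.

[7] H. Vanneuville, Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison, arXiv:2304.12110.

[8] T. Hutchcroft, Slightly supercritical percolation on nonamenable graphs I: the distribution of finite clusters, arXiv:2002.02916, section 4.

[9] I. Jensen, *J. Phys. A* **32** (1999) 5233.

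[10] E. J. Janse van Rensburg, On the number of trees in $\mathbb Z^d$, *J. Phys. A* **25** (1992) 3523.

[11] D. Stauffer and A. Aharony, *Introduction to Percolation Theory*, Taylor and Francis, 1992.

[12] M. Aizenman and D. J. Barsky, *Commun. Math. Phys.* **108** (1987) 489.

[13] G. Grimmett, *Percolation*, 2nd edition, Springer, 1999.

[14] J. van den Berg and H. Kesten, *J. Appl. Probab.* **22** (1985) 556.

[15] L. Goldstein and Y. Rinott, Functional BKR inequalities, and their duals, with applications, *J. Theor. Probab.* **20** (2007) 275.

[16] J. Hoffmann-Jørgensen, *Studia Math.* **52** (1974) 159.

[17] T. Hutchcroft, Power-law bounds for critical long-range percolation below the upper-critical dimension, *Probab. Theory Relat. Fields* **181** (2021) 533.

[18] M. V. Menshikov, *Soviet Math. Dokl.* **33** (1986) 856.
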